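\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\aqprod}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\Floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\overline{P}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\keywords{Partitions, overpartitions, ranks, rank differences, symmetric chains, mock modular forms}
\subjclass[2020]{Primary 11P81, 11F37, Secondary 05A17, 11P82}

\title{A combinatorial definition of the $M_d$-rank of overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

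\begin{abstract}
For $d\ge3$ the $M_d$-rank of overpartitions has been known only through a
generating function and a weighted count. We solve Morrill's problem of finding
the statistic itself. It is the Dyson rank divided by $d$ and rounded by an
explicit rule. The rule comes from a symmetric chain decomposition, which gives
each overpartition two coordinates. We determine exactly which periodic functions
of these coordinates have mock modular generating functions. They include the
joint distributions of all the $M_d$-ranks. We also prove that identities of
Dyson's type for these functions involve only roots of unity of order at most
$6$, and that the $M_d$-rank has no such identities when $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive
integers, called parts. Dyson \cite{Dyson} defined the rank of a partition as its
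largest part minus its number of parts. For instance, the five partitions of $4$
have ranks $3$, $1$, $0$, $-1$, and $-3$, one in each class modulo $5$. Atkin and
Swinnerton-Dyer \cite{ASD} proved Dyson's conjecture that this even split occurs
for every $5n+4$, and modulo $7$ for every $7n+5$. Half a century later,
following Zwegers \cite{Zwegers}, Bringmann and Ono \cite{BO} showed that the
generating function of the rank is mock modular at roots of unity. So we ask
three things of a rank. It should be a statistic, it should be mock modular, and
we should know what identities it can satisfy.

An overpartition \cite{CL} is a partition in which at most one part of each size
is overlined. We write $|\pi|$ for the sum of the parts of $\pi$. With the
notation
\begin{align*}
\aqprod{a}{q}{n}&=\prod_{j=0}^{n-1}(1-aq^j),&
\aqprod{a,b}{q}{n}&=\aqprod{a}{q}{n}\aqprod{b}{q}{n},
\end{align*}
the generating function of overpartitions is
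$\PP(q)=\aqprod{-q}{q}{\infty}/\aqprod{q}{q}{\infty}$. For a positive integer $d$
we consider the series
\begin{align}\label{EqOd}
\OO_d(z;q)=\sum_{n=0}^\infty\sum_{m=-\infty}^\infty M_d(m,n)z^mq^n
=\PP(q)\left(1+2\sum_{n=1}^\infty
\frac{(1-z)(1-z^{-1})(-1)^nq^{n^2+dn}}{(1-zq^{dn})(1-z^{-1}q^{dn})}\right).
\end{align}
Lovejoy proved that $\OO_1$ counts overpartitions by the Dyson rank
\cite{Lovejoy1}, and that $\OO_2$ counts them by a second statistic, the
$M_2$-rank \cite{Lovejoy2}. Morrill \cite{Morrill} introduced the general series
and interpreted it as a weighted count of buffered Frobenius representations.
Jennings-Shaffer and Swisher \cite{JSS} proved that it is mock modular for every
$d$. However, for $d\ge3$ no statistic on overpartitions was known to have this
generating function. Finding one is a problem of Morrill
\cite[Section 6]{Morrill}, which Allen, Osburn, and Storzer \cite{AOS} recently
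recorded as still open.

Our main result is a solution of this problem for all $d$ at once. Given an
overpartition $\pi$, we repeat the following step until no parts remain.
\begin{quote}
Remove a largest part, choosing the overlined one in case of a tie, and record
its size. Then add $1$ to each remaining overlined part.
\end{quote}
We will see that the recorded sizes form an ordinary partition
$\lambda=(\lambda_1,\lambda_2,\dots)$, with the same Dyson rank as $\pi$. We call
$\lambda$ the straightening of $\pi$. Let $\lambda'$ be its conjugate, and let $k$
be the largest index with $\lambda_k\ge k$, which is the side of the Durfee
square. The Frobenius coordinates of $\lambda$ are $a_i=\lambda_i-i$ and
$b_i=\lambda_i'-i$ for $1\le i\le k$, and we put $a_{k+1}=b_{k+1}=-1$. We define
\begin{align}\label{EqCoordinates}
\ph(\pi)&=\max_{1\le i\le k}(a_i-b_{i+1}-1),&
\ep(\pi)&=\ph(\pi)-\operatorname{rank}(\pi),&
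r_d(\pi)&=\Floor{\frac{\ph(\pi)}{d}}-\Floor{\frac{\ep(\pi)}{d}}.
\end{align}
All three are zero for the empty overpartition. As an example, the straightening
of $5+\overline{4}+3+\overline{2}+1+1$ is $(5,5,4,3,1,1)$. Here $a=(4,3,1)$ and
$b=(5,2,1)$, so that $\ph=1$, $\ep=2$, $r_1=r_2=-1$, and $r_3=0$.

\begin{theorem}\label{TheoremStatistic}
Suppose $d$ is a positive integer. Then $M_d(m,n)$ is the number of
overpartitions $\pi$ of $n$ with $r_d(\pi)=m$.
\end{theorem}

We note that $r_1$ is the Dyson rank, and that $r_d(\pi)$ is always the floor or
the ceiling of $\operatorname{rank}(\pi)/d$. The statistic $r_2$ has the same
distribution as Lovejoy's $M_2$-rank, although the two differ on individual
overpartitions. Theorem \ref{TheoremStatistic} follows from the joint
distribution of $\ph$ and $\ep$.

\begin{theorem}\label{TheoremJoint}
The statistics $\ph$ and $\ep$ are nonnegative, and for $i,j\ge0$ we have
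\begin{align*}
\sum_{\substack{\pi\neq\emptyset\\ \ph(\pi)=i,\ \ep(\pi)=j}}q^{|\pi|}
=2\PP(q)\sum_{n=1}^\infty(-1)^{n-1}q^{n^2+(i+j)n}(1-q^n)^2 .
\end{align*}
\end{theorem}

Since all the $M_d$-ranks are functions of $\ph$ and $\ep$, we can now ask what
makes them mock modular. Suppose $f:\Z^2\to\C$ has period $m$ in each variable,
and let
\begin{align*}
G_f(q)&=\sum_\pi f(\ph(\pi),\ep(\pi))q^{|\pi|},&
A_f(x)&=\sum_{i=0}^{m-1}\sum_{j=0}^{m-1}f(i,j)x^{i+j}.
\end{align*}

\begin{theorem}\label{TheoremModularity}
The following are true.
\begin{enumerate}
\item If $x^{2m-2}A_f(1/x)=A_f(x)$, then $G_f(q)$ is the sum of a multiple of
$\PP(q)$ and mock modular forms of weights $\frac12$ and $\frac32$ on a
congruence subgroup.
\item If $x^{2m-2}A_f(1/x)\ne A_f(x)$, then $G_f(q)$ is not a finite sum of mock
modular forms of any weights, even if each is multiplied by a rational power
of $q$.
\item Suppose $d_1,\dots,d_s$ are positive integers and $z_1,\dots,z_s$ are roots
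of unity. Then
\begin{align*}
\sum_\pi z_1^{r_{d_1}(\pi)}\cdots z_s^{r_{d_s}(\pi)}q^{|\pi|}
\end{align*}
is covered by part (1). It is a mock modular form of weight $\frac12$ if
$z_1^{D/d_1}\cdots z_s^{D/d_s}\neq\pm1$, where
$D=\operatorname{lcm}(d_1,\dots,d_s)$.
\end{enumerate}
\end{theorem}

For example, counting overpartitions by the parity of $\ph$ gives
$A_f(x)=1-x^2$, and so the result is not mock modular. For $s=1$, the weight
$\frac12$ statement in part (3) is due to Bringmann and Lovejoy \cite{BL} when
$d=1$ and to Jennings-Shaffer and Swisher \cite{JSS} in general. Our proof uses
only the case $d=1$. A related reduction by roots of unity appears in \cite{AOS}.

Lastly we turn to identities. We let $M_d(r,m,n)$ denote the number of
overpartitions of $n$ with $r_d\equiv r\pmod m$. Dissections of these counts for
small $d$ and $m$ are given in \cite{AOS,JSS,JZZ,LO1,LO2}. The next theorem
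limits, for all moduli and all progressions, the linear identities that any such
dissection can produce.

\begin{theorem}\label{TheoremIdentities}
Suppose $A\ge1$ and $B\ge0$ are integers. Then the following are true.
\begin{enumerate}
\item If $f$ is periodic and the coefficient of $q^{An+B}$ in $G_f(q)$ is zero
for all $n\ge0$, then $G_f(q)$ is a linear combination of the series
$\OO_1(\zeta;q)$ and $\frac{\partial\OO_1}{\partial z}(\zeta;q)$, where $\zeta$
runs over the roots of unity of orders $2$, $3$, $4$, $5$, and $6$.
\item If $d\ge3$ and $m\ge1$, then the sequences $M_d(r,m,An+B)$, for
$0\le r\le\frac m2$, are linearly independent.
\end{enumerate}
\end{theorem}

The bound $6$ is attained, since Ji, Zhang, and Zhao \cite{JZZ} proved that
$M_1(1,6,3n+1)=M_1(3,6,3n+1)$. The same threshold appears in Ciolan's
inequalities for the Dyson rank of overpartitions \cite{Ciolan}. We do not list
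all identities that occur at orders up to $6$.

Our construction draws on several known ideas. Straightening is a close relative
of the generalized Durfee square of Corteel and Lovejoy \cite{CL}, which was also
used by Zhao \cite{Zhao}. The maximum in \eqref{EqCoordinates} is the bracketing
rule of Greene and Kleitman \cite{GK}, or equivalently Kashiwara's tensor product
rule for $\mathfrak{sl}_2$ crystals \cite{Kashiwara}, applied to the Durfee symbol
of Andrews \cite{Andrews}. Passing from $r_1$ to $r_d$ splits each chain according
to position modulo $d$, which resembles Littelmann's contraction of modules
\cite{Littelmann}. Ruling out modularity by an asymptotic expansion is a familiar
strategy; see \cite{Zagier}.

We proceed as follows. Section 2 collects what we need about the series
\eqref{EqOd} and about harmonic Maass forms. In Section 3 we arrange
overpartitions into chains, and in Section 4 we prove Theorems
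\ref{TheoremStatistic} and \ref{TheoremJoint}. In Section 5 we study $G_f(q)$ as
$q\to1$, and in Section 6 we prove Theorems \ref{TheoremModularity} and
\ref{TheoremIdentities}. Section 7 contains three further results. These are
inequalities for the $M_d$-rank, a refinement that includes ordinary partitions,
and a negative result on a question of Al-Saedi, Morrill, and Swisher about
smallest parts functions.

\section{Preliminaries}

\subsection{Lambert series}

For a power series $K(x)$ we define
\begin{align}\label{EqL}
\LL(K)=K(0)+2\PP(q)\sum_{n=1}^\infty(-1)^{n-1}q^{n^2}K(q^n).
\end{align}
The map $\LL$ is linear. As $\LL(x^s)$ is divisible by $q^s$, we may apply it to
a power series term by term. We let
\begin{align}\label{EqKz}
K_z(x)=\frac{(1-x)^2}{(1-zx)(1-z^{-1}x)}
=1-\frac{(1-z)(1-z^{-1})x}{(1-zx)(1-z^{-1}x)}.
\end{align}
Gauss's identity $1/\PP(q)=\sum_{n\in\Z}(-1)^nq^{n^2}$ then turns \eqref{EqOd}
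into
\begin{align}\label{EqOdL}
\OO_d(z;q)=\LL\left(K_z(x^d)\right).
\end{align}
In particular $\LL(1)=\PP(q)$. The only result on ranks that we need for
Theorems \ref{TheoremStatistic} and \ref{TheoremJoint} is Lovejoy's identity
\cite{Lovejoy1},
\begin{align}\label{EqLovejoy}
\sum_\pi z^{\operatorname{rank}(\pi)}q^{|\pi|}=\OO_1(z;q).
\end{align}

We also need the size of $\PP(q)$ near roots of unity. Poisson summation gives
\begin{align}\label{EqPAtOne}
\frac1{\PP(e^{-t})}=2\sqrt{\frac\pi t}\sum_{r\ge1\text{ odd}}e^{-\frac{\pi^2r^2}{4t}}.
\end{align}
With $q=e^{2\pi i\tau}$ we have $\PP(q)=\eta(2\tau)/\eta(\tau)^2$. So if $\omega$
is a root of unity of order $h$, the transformation law of $\eta$ shows that as
$t\to0^+$,
\begin{align}\label{EqPAtRoots}
\PP(\omega e^{-t})\ll
\begin{cases}
t^{\frac12}e^{\frac{\pi^2}{4h^2t}}&\text{ if $h$ is odd},\\
t^{\frac12}&\text{ if $h$ is even}.
\end{cases}
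\end{align}

\subsection{Harmonic Maass forms}

We write $y=\operatorname{Im}(\tau)$. By a harmonic Maass form of weight
$k\in\frac12\Z$ we mean a smooth function on the upper half-plane that
transforms with weight $k$ and a multiplier of finite order on a finite index
subgroup of $\operatorname{SL}_2(\Z)$, is annihilated by the weight $k$
Laplacian, is $O(e^{Cy})$ at each cusp for some $C$, and has a holomorphic
modular form as its shadow. Its holomorphic part is a mock modular form. We allow
the shadow to be zero.

The coefficients of the shadow grow polynomially, so the non-holomorphic part is
bounded by a power of $1/y$ as $y\to0$. Expanding at the cusp $0$, we find that a
mock modular form $F$ of weight $k$ satisfies
\begin{align}\label{EqRadial}
F(e^{-t})=t^{-k}\sum_{j}c_je^{\gamma_j/t}+O(t^{-C})
\end{align}
as $t\to0^+$, where the sum is finite and each $\gamma_j$ is positive.

The weight $\frac12$ case and the case $\zeta=-1$ of the next proposition are
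results of \cite{BL}. We include the standard argument in order to cover the
derivative.

\begin{proposition}\label{PropKnownMock}
Suppose $\zeta\neq\pm1$ is a root of unity. Then $\OO_1(\zeta;q)$ is mock modular
of weight $\frac12$, and $\frac{\partial\OO_1}{\partial z}(\zeta;q)$ is a sum of
mock modular forms of weights $\frac12$ and $\frac32$. Also $\OO_1(-1;q)$ is mock
modular of weight $\frac32$. In each case the group is a congruence subgroup.
\end{proposition}
\begin{proof}
We put $z=e^{2\pi iu}$ and $H(u;\tau)=\frac{1+z}{1-z}\OO_1(z;q)$. In terms of the
functions $\mu$ and $\vartheta$ of \cite{Zwegers}, the case $d=1$ of
\cite[Proposition 3.3]{JSS} reads
\begin{align*}
H(u;\tau)-1=-2izq^{-\frac14}\mu(2u,\tau;2\tau)
-\frac{2i\eta(2\tau)^4}{\eta(\tau)^2\vartheta(2u;2\tau)}.
\end{align*}
Let $\widetilde H$ be the right side with $\mu$ replaced by its completion
$\widetilde\mu$. With $E(v)=2\int_0^ve^{-\pi w^2}dw$, this is
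\begin{align}\label{EqHTilde}
\widetilde H(u;\tau)=H(u;\tau)+\sum_{n\in\Z}(-1)^n
\left(\operatorname{sgn}(n)-E\left(2\sqrt y\left(n+\tfrac{\operatorname{Im}(u)}y\right)\right)\right)
z^{-2n}q^{-n^2}.
\end{align}
Suppose $\alpha\in\mathbb{Q}\setminus\Z$. By \cite[Theorem 1.11]{Zwegers} and the
transformation laws of $\eta$ and $\vartheta$, there is a congruence subgroup on
which
\begin{align*}
\widetilde H\left(\alpha+\frac u{c\tau+d};\frac{a\tau+b}{c\tau+d}\right)
=\nu\sqrt{c\tau+d}\,\exp\left(-\frac{2\pi icu^2}{c\tau+d}\right)\widetilde H(\alpha+u;\tau),
\end{align*}
where $\nu$ is a multiplier of finite order. Thus $\widetilde H(\alpha;\tau)$ has
weight $\frac12$ and the Wirtinger derivative
$\partial_u\widetilde H(\alpha;\tau)$ has weight $\frac32$.

For $n\ne0$, the $n$th term of \eqref{EqHTilde} at $u=\alpha$ is a multiple of
$\Gamma(\frac12,4\pi n^2y)q^{-n^2}$, and its derivative is a multiple of
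$\Gamma(-\frac12,4\pi n^2y)q^{-n^2}$. The term $n=0$ vanishes, and its derivative
is $2iy^{-1/2}$. Hence both functions are harmonic, with unary theta functions as
shadows. By \eqref{EqOd} both are $O(e^{C/y})$ as $y\to0$, which gives the growth
condition at the cusps. So $H(\alpha;\tau)$ and $\partial_uH(\alpha;\tau)$ are
mock modular of weights $\frac12$ and $\frac32$. The proposition follows, since
$\OO_1(-1;q)$ is a constant multiple of $\partial_uH(\frac12;\tau)$.
\end{proof}

\section{Chains of overpartitions}

While straightening $\pi$, we let $I$ be the set of those $i$ for which the part
removed at step $i$ is overlined.

\begin{proposition}\label{PropStraightening}
The map $\pi\mapsto(\lambda,I)$ is a bijection from overpartitions to pairs in
which $\lambda$ is a partition and $I\subseteq\{1,\dots,k\}$, where $k$ is the
side of the Durfee square of $\lambda$. Furthermore $\pi$ and $\lambda$ have the
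same largest part and the same number of parts, and
\begin{align}\label{EqWeight}
|\pi|=|\lambda|-\sum_{i\in I}(i-1).
\end{align}
\end{proposition}
\begin{proof}
Overlined parts have distinct sizes and are preferred in ties. So when a part of
size $\lambda_i$ is removed, every remaining overlined part is smaller than
$\lambda_i$. After these are increased by $1$, no part exceeds $\lambda_i$, and
thus $\lambda$ is a partition. An overlined part removed at step $i$ has been
increased $i-1$ times. This gives \eqref{EqWeight}, and shows that
$\lambda_i\ge i$ for $i\in I$. The claims about the largest part and the number of
parts are clear.

We recover $\pi$ from $(\lambda,I)$ by replacing $\lambda_i$ with
$\overline{\lambda_i-i+1}$ for each $i\in I$. Now take an arbitrary pair
$(\lambda,I)$. The same recipe produces distinct positive overlined parts, and so
an overpartition. We straighten it, and suppose the first $i-1$ steps have
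removed the parts coming from $\lambda_1,\dots,\lambda_{i-1}$. For $j\ge i$, the
part coming from $\lambda_j$ now has size $\lambda_j$ if $j\notin I$ and size
$\lambda_j-(j-i)$ if $j\in I$. The largest size is therefore $\lambda_i$, and it
is attained by an overlined part exactly when $i\in I$. By induction,
straightening returns $(\lambda,I)$.
\end{proof}

Next we move one column of $\lambda$ at a time from the right of the Durfee
square to below it.

\begin{proposition}\label{PropChains}
We have $\ph\ge0$ and $\ep\ge0$. There is a bijection from the overpartitions
with $\ph>0$ to those with $\ep>0$ that decreases $\ph$ by $1$, increases $\ep$
by $1$, and preserves $|\pi|$, $k$, and $I$.
\end{proposition}
\begin{proof}
We may assume $\pi$ is not empty. For $1\le i\le k$ we set
\begin{align*}
x_i&=a_i-a_{i+1}-1,&y_i&=b_i-b_{i+1}-1,&h_i&=a_i-b_{i+1}-1.
\end{align*}
Then $x_i$ is the number of columns of length $i$ to the right of the Durfee
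square, and $y_i$ is the number of rows of length $i$ below it. For fixed $k$
these are arbitrary nonnegative integers, and
\begin{align}\label{EqDurfee}
|\lambda|&=k^2+\sum_{i=1}^ki(x_i+y_i),&
\operatorname{rank}(\pi)&=a_1-b_1=\sum_{i=1}^k(x_i-y_i).
\end{align}
We have $\ph=\max h_i$, along with
\begin{align}\label{EqH}
h_k&=x_k,&h_i-h_{i+1}&=x_i-y_{i+1}\quad(1\le i<k),&h_1-\operatorname{rank}(\pi)&=y_1.
\end{align}
Thus $\ph\ge x_k\ge0$ and $\ep\ge y_1\ge0$.

Suppose $\ph>0$, and let $i$ be the largest index with $h_i=\ph$. If $i=k$ then
$x_i=\ph$, and otherwise $x_i>y_{i+1}$ by \eqref{EqH}. In both cases $x_i>0$. We
replace $(x_i,y_i)$ by $(x_i-1,y_i+1)$ and keep $I$. By \eqref{EqWeight} and
\eqref{EqDurfee}, this preserves $|\pi|$ and lowers the rank by $2$. It subtracts
$1$ from $a_1,\dots,a_i$ and adds $1$ to $b_1,\dots,b_i$. Hence $h_j$ drops by $2$
for $j<i$, drops by $1$ for $j=i$, and is unchanged for $j>i$. It follows that
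$\ph$ decreases by $1$, that $\ep$ increases by $1$, and that $i$ is now the
smallest index at which the maximum is attained.

Conversely suppose $\ep>0$, and let $i$ be the smallest index with $h_i=\ph$. If
$i=1$ then $y_i=\ep$, and otherwise $y_i>x_{i-1}$ by \eqref{EqH}. So we may
replace $(x_i,y_i)$ by $(x_i+1,y_i-1)$. Afterwards $h_j\le\ph+1$ for $j<i$,
$h_i=\ph+1$, and $h_j\le\ph$ for $j>i$. Thus $i$ is now the largest index at which
the maximum is attained, and the two maps are inverses.
\end{proof}

The overpartitions of $n$ therefore fall into disjoint chains, along each of
which $(\ph,\ep)$ runs through $(s,0),(s-1,1),\dots,(0,s)$ for some $s$. For
$n=3$ the four chains are
\begin{align*}
&3\to2+1\to1+1+1,&
&\overline3\to\overline2+1\to\overline1+1+1,&
&2+\overline1,&
&\overline2+\overline1.
\end{align*}
On each of the long chains $r_2$ takes the values $1,0,-1$, and on the short ones
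it is $0$. This agrees with the coefficient $2z+4+2z^{-1}$ of $q^3$ in
$\OO_2(z;q)$.

\section{Generating function for the $M_d$-rank}

\begin{proof}[Proof of Theorem \ref{TheoremJoint}]
By Proposition \ref{PropChains}, the generating function of the overpartitions
with $(\ph,\ep)=(i,j)$ depends only on $s=i+j$. We call it $C_s(q)$, where $C_0$
includes the empty overpartition, and we put $\chi_s(z)=\sum_{i+j=s}z^{i-j}$.
Since the rank is $\ph-\ep$, equations \eqref{EqLovejoy} and \eqref{EqOdL} give
\begin{align*}
\sum_{s=0}^\infty C_s(q)\chi_s(z)=\LL(K_z)
=\sum_{s=0}^\infty\LL\left(x^s(1-x)^2\right)\chi_s(z).
\end{align*}
Only finitely many $s$ contribute to each power of $q$, and the $\chi_s$ are
linearly independent. Thus $C_s(q)=\LL(x^s(1-x)^2)$, which is the theorem.
\end{proof}

Summing over $i$ and $j$, we find for any function $f$ that
\begin{align}\label{EqMaster}
\sum_\pi f(\ph(\pi),\ep(\pi))q^{|\pi|}&=\LL(K^f),&
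\text{where}\quad K^f(x)&=(1-x)^2\sum_{i,j\ge0}f(i,j)x^{i+j}.
\end{align}

\begin{proof}[Proof of Theorem \ref{TheoremStatistic}]
We take $f(i,j)=z^{\Floor{i/d}-\Floor{j/d}}$. Since
\begin{align*}
(1-x)\sum_{i=0}^\infty z^{\Floor{i/d}}x^i=\frac{1-x^d}{1-zx^d},
\end{align*}
we have $K^f(x)=K_z(x^d)$. By \eqref{EqMaster} and \eqref{EqOdL} we conclude that
$\sum_\pi z^{r_d(\pi)}q^{|\pi|}=\OO_d(z;q)$.
\end{proof}

\section{Periodic statistics and their asymptotics}

We call a rational function $K(x)$ admissible if it is finite at $0$, $1$, and
$\infty$, and its poles are at most double and lie at roots of unity. We call it
even if $K(1/x)=K(x)$ and odd if $K(1/x)=-K(x)$. When $f$ has period $m$,
\begin{align*}
K^f(x)=\frac{A_f(x)}{(1+x+\dots+x^{m-1})^2}.
\end{align*}
So $K^f$ is admissible, and it is even exactly when $x^{2m-2}A_f(1/x)=A_f(x)$.
Every admissible $K$ is the sum of the even and odd admissible functions
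$K^\pm(x)=\frac12(K(x)\pm K(1/x))$.

\begin{proposition}\label{PropPartialFractions}
Suppose $K$ is admissible and even. Then $K-K(1)$ is a linear combination of the
functions $K_\zeta$, for the poles $\zeta$ of $K$, and
$\frac{\partial K_z}{\partial z}\big|_{z=\zeta}$, for the double poles
$\zeta\neq-1$.
\end{proposition}
\begin{proof}
We may write $K$ as a rational function of $w=x+x^{-1}$, finite at $w=\infty$.
The map $x\mapsto w$ is ramified only at $x=\pm1$. So a pole at $\zeta\ne-1$ gives
a pole of the same multiplicity at $w=\zeta+\zeta^{-1}$, while a pole at $-1$
gives a simple pole at $w=-2$. As
\begin{align*}
K_z=\frac{w-2}{w-z-z^{-1}},
\end{align*}
we can remove every pole by subtracting a combination of the listed functions.
These all vanish at $x=1$, so the constant that remains is $K(1)$.
\end{proof}

For admissible $K$ and $t>0$ we let
\begin{align*}
S_K(t)=\sum_{n=1}^\infty(-1)^{n-1}e^{-tn^2}K(e^{-tn}),
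\end{align*}
so that the value of $\LL(K)$ at $q=e^{-t}$ is $K(0)+2\PP(e^{-t})S_K(t)$. The even
and odd cases behave quite differently as $t\to0^+$. In the next two proofs we
write $g(u)=K(e^{-u})$, and $r$ runs over the positive odd integers.

\begin{proposition}\label{PropEven}
Suppose $K$ is admissible and even. Then $S_K(t)=\frac12K(1)+O(e^{-\delta/t})$ for
some $\delta>0$. Suppose further that $e^{i\theta}$ is the pole of $K$ with the
least positive argument, that it has multiplicity $p$, and that
$\theta<\frac\pi2$. Then for some $C\ne0$,
\begin{align*}
S_K(t)-\tfrac12K(1)\sim Ct^{-p}e^{(\theta^2-\pi\theta)/t}.
\end{align*}
\end{proposition}
\begin{proof}
Since $g$ is an even function, Poisson summation gives
\begin{align*}
K(1)-2S_K(t)=\sum_{n\in\Z}(-1)^ne^{-tn^2}g(tn)
=\frac2t\sum_r\int_{-\infty}^\infty e^{(-u^2+\pi iru)/t}g(u)\,du .
\end{align*}
The poles of $g$ lie on the imaginary axis, and $g$ is bounded on every
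horizontal line that avoids them. On such a line $\operatorname{Im}(u)=Y>0$, the
integrals sum to $O(e^{(Y^2-\pi Y)/t})$. Moving to a line with $Y$ small proves
the first claim.

For the second claim we choose $Y$ with $\theta<Y<\frac\pi2$ so that $i\theta$ is
the only pole crossed. The residue of the $r$th integrand is
$O((r/t)^{p-1}e^{(\theta^2-\pi r\theta)/t})$. For $r=1$ it is asymptotic to a
nonzero multiple of $((\pi-2\theta)/t)^{p-1}e^{(\theta^2-\pi\theta)/t}$. This term
dominates, because $Y^2-\pi Y<\theta^2-\pi\theta$.
\end{proof}

\begin{proposition}\label{PropOdd}
Suppose $K$ is admissible, odd, and nonzero. Then $S_K(t)$ has an asymptotic
expansion $\sum_{N\ge1}s_Nt^N$, and this series has radius of convergence zero.
\end{proposition}
\begin{proof}
Now $g(u)=\sum g_ju^j$ is an odd function, and each of its derivatives is bounded
on $[0,\infty)$. Truncating its Taylor series before $u^J$ therefore changes
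$S_K(t)$ by $O(t^{(J-1)/2})$. We let $L(s)$ be the entire function that continues
$\sum_{n\ge1}(-1)^{n-1}n^{-s}$. Mellin inversion gives
\begin{align*}
\sum_{n=1}^\infty(-1)^{n-1}n^je^{-tn^2}\sim\sum_{l=0}^\infty L(-j-2l)\frac{(-t)^l}{l!},
\end{align*}
and for odd $p\ge1$ the functional equation gives
$L(-p)=2(-1)^{\frac{p-1}2}p!\sum_r(\pi r)^{-p-1}$. So the expansion exists. With
$\kappa(u)=-ig(iu)=\sum\kappa_ju^j$, its coefficients satisfy
\begin{align*}
\frac{s_N}{N!}=2\sum_r\sum_{j+l=N}\kappa_j\binom{j+2l}{l}(\pi r)^{-j-2l-1}.
\end{align*}
We recall the classical expansion
\begin{align*}
\sum_{l=0}^\infty\binom{j+2l}lX^l
=\frac1{\sqrt{1-4X}}\left(\frac{1-\sqrt{1-4X}}{2X}\right)^j .
\end{align*}
It shows that for small $w$,
\begin{align}\label{EqBorel}
\sum_{N=1}^\infty\frac{s_N}{N!}w^N&=2\sum_r\frac{\kappa(u_r(w))}{\sqrt{\pi^2r^2-4w}},&
\text{where}\quad u_r(w)&=\frac{\pi r-\sqrt{\pi^2r^2-4w}}2 .
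\end{align}
The function $\kappa$ is odd, has period $2\pi$, is holomorphic at $0$, and has
only real poles. As $w$ increases from $0$ to $\frac{\pi^2}4$, the value $u_1(w)$
increases from $0$ to $\frac\pi2$, and $0\le u_r(w)\le u_1(w)/r$.

Suppose $\sum s_Nt^N$ has a positive radius of convergence, so that the left side
of \eqref{EqBorel} is entire. Let $w_0$ be the first point of
$(0,\frac{\pi^2}4]$ at which $u_1(w)$ is a pole of $\kappa$, or let
$w_0=\frac{\pi^2}4$ if there is no such point. The terms with $r\ge3$ are
holomorphic and $O(r^{-2})$ in a fixed neighborhood of $[0,w_0]$. Hence
\eqref{EqBorel} holds on $[0,w_0)$, and the term with $r=1$ extends
holomorphically to $w_0$. In particular this term is bounded. So $\kappa$ has no
pole in $[0,\frac\pi2]$, and $w_0=\frac{\pi^2}4$.

With $w=\frac{\pi^2}4-v^2$, the term with $r=1$ is $\kappa(\frac\pi2-v)/v$. Being
holomorphic in $w$, it is even in $v$. Thus
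$\kappa(\frac\pi2+v)=-\kappa(\frac\pi2-v)$, and $\kappa$ has no pole in $[0,\pi]$.
By oddness and periodicity it has no poles at all. Then $K$ is an odd constant,
and so is zero, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{TheoremModularity} and \ref{TheoremIdentities}}

\begin{proof}[Proof of Theorem \ref{TheoremModularity}]
We write $K=K^f$, so that $G_f=\LL(K)$. If $K$ is even, we apply $\LL$ to the
decomposition in Proposition \ref{PropPartialFractions}. Since $\LL(1)=\PP(q)$ and
$\LL(K_z)=\OO_1(z;q)$, part (1) follows from Proposition \ref{PropKnownMock}.

For part (2) we have $K^-\neq0$. Suppose $G_f$ is a finite sum of mock modular
forms multiplied by powers of $q$. By the even case, so is
$\LL(K^-)=G_f-\LL(K^+)$. By \eqref{EqPAtOne} and \eqref{EqRadial}, there is then a
$\delta>0$ such that
\begin{align*}
S_{K^-}(t)=\sum_{\gamma\ge0}R_\gamma(t)e^{\gamma/t}+O(e^{-\delta/t}).
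\end{align*}
Here the sum is finite, and each $R_\gamma$ is a finite linear combination of
functions $t^\beta e^{-\alpha t}$ with $\beta\in\frac12\Z$. Thus each $R_\gamma$ is
a convergent Laurent series in $t^{1/2}$. As $S_{K^-}$ is bounded, $R_\gamma=0$
for $\gamma>0$. The asymptotic expansion of $S_{K^-}$ is then the convergent
series $R_0$, contrary to Proposition \ref{PropOdd}.

For part (3) we let $\psi(i)=\prod_{l=1}^sz_l^{\Floor{i/d_l}}$. The series in
question is $G_f$ for the periodic function $f(i,j)=\psi(i)/\psi(j)$. From
$\Floor{(-1-i)/d}=-1-\Floor{i/d}$ we see that $f(m-1-i,m-1-j)=f(j,i)$, where $m$
is a period. This implies the condition in part (1). With
$\xi=\prod z_l^{D/d_l}$ we have $\psi(i+D)=\xi\psi(i)$, and so
\begin{align*}
K^f(x)=\frac{(1-x)^2}{(1-\xi x^D)(1-\xi^{-1}x^D)}\sum_{i=0}^{D-1}\sum_{j=0}^{D-1}f(i,j)x^{i+j}.
\end{align*}
If $\xi\ne\pm1$, then $K^f(1)=0$, and all poles are simple and different from
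$-1$. By Proposition \ref{PropPartialFractions}, $G_f$ is a combination of series
$\OO_1(\zeta;q)$ with $\zeta\neq\pm1$, and these have weight $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremIdentities}]
For a fixed period, the vanishing in part (1) is a system of linear equations
with integer coefficients in the values of $f$. So we may assume $f$ takes
rational values, and then $K=K^f$ has rational coefficients. By hypothesis
$\sum_{\omega^A=1}\omega^{-B}G_f(\omega q)$ is a polynomial, so that
\begin{align}\label{EqSieve}
|G_f(e^{-t})|\le O(1)+\sum_{\omega^A=1,\ \omega\neq1}|G_f(\omega e^{-t})|.
\end{align}
For $|x|<1$ we have $K(x)\ll(1-|x|)^{-2}$, and so the sum in \eqref{EqL} is
$O(t^{-5/2})$ when $|q|=e^{-t}$. By \eqref{EqPAtRoots} and \eqref{EqSieve},
\begin{align}\label{EqUpper}
G_f(e^{-t})\ll t^{-2}e^{\frac{\pi^2}{36t}}.
\end{align}
Comparing with \eqref{EqPAtOne}, we see that $S_K=S_{K^+}+S_{K^-}$ is
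exponentially small. Propositions \ref{PropEven} and \ref{PropOdd} then force
$K^-=0$ and $K(1)=0$.

We may assume $K\ne0$. Among the roots of unity at which $K$ has a pole, let $c$
be the largest order. As $K$ has rational coefficients, $e^{2\pi i/c}$ is a pole,
and it is the one with the least positive argument. Let $p$ be its multiplicity.
If $c\ge5$, then Proposition \ref{PropEven} and \eqref{EqPAtOne} give
\begin{align}\label{EqLower}
|G_f(e^{-t})|\asymp t^{\frac12-p}\exp\left(\frac1t\left(\frac\pi2-\frac{2\pi}c\right)^2\right).
\end{align}
For $c>6$ this contradicts \eqref{EqUpper}. Part (1) now follows from Proposition
\ref{PropPartialFractions}.

For part (2), suppose that $\sum_{0\le r\le m/2}\gamma_rM_d(r,m,An+B)=0$ for all
$n\ge0$, with the $\gamma_r$ not all zero. We may again take the $\gamma_r$
rational. By Theorem \ref{TheoremStatistic} this is a relation as in part (1),
and $K(x)=Q(x^d)$, where
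\begin{align*}
Q=\frac1m\sum_{\zeta^m=1}\Bigg(\sum_{0\le r\le m/2}\gamma_r\frac{\zeta^r+\zeta^{-r}}2\Bigg)K_\zeta .
\end{align*}
The inner sums are not all zero, by Fourier inversion. Apart from the equalities
$K_\zeta=K_{1/\zeta}$, the functions $K_\zeta$ are linearly independent, as they
have different poles. Hence $Q\neq0$.

Since $Q(1)=0$, the function $Q$ is not constant and so has a pole. If it has a
pole at a root of unity of order $h\ge2$, then $K$ has a pole at
$e^{2\pi i/(dh)}$, so that $dh\le6$. This leaves only $d=3$ and $h=2$, and then
$K(x)$ is a nonzero multiple of $(1-x^3)^2/(1+x^3)^2$. By \eqref{EqLower}, the
left side of \eqref{EqSieve} has size $t^{-3/2}e^{\pi^2/(36t)}$.

It remains to bound the right side. When $\omega$ has order $3$, the values
$K(\omega^ne^{-tn})$ are bounded. The sum in \eqref{EqL} is then $O(t^{-1/2})$,
and so $G_f(\omega e^{-t})\ll e^{\pi^2/(36t)}$. All other $\omega\neq1$ contribute
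$O(t^{-2}e^{\pi^2/(100t)})$. This contradicts \eqref{EqSieve}.
\end{proof}

\section{Additional results}

We begin with two inequalities. For $d=1,2$, the first is a result of Xiong and
Zang \cite{XZ}, which followed work of Chan and Mao \cite{CM} on partitions. The
second extends the moment inequalities of Mao \cite{Mao}, which compare $d=1$
with $d=2$, and those of Al-Saedi, Morrill, and Swisher \cite{AMS}, which compare
$d$ with $2d$.

\begin{corollary}
For $m\ge0$ we have $M_d(m,n)\ge M_d(m+2,n)$, and the difference counts the
overpartitions of $n$ with $\Floor{\ph/d}=m$ and $\ep<d$. Furthermore, for every
convex function $\Phi:\Z\to\mathbb{R}$,
\begin{align*}
\sum_{m\in\Z}\Phi(m)M_{d+1}(m,n)\le\sum_{m\in\Z}\Phi(m)M_d(m,n).
\end{align*}
\end{corollary}
\begin{proof}
We put $X=x^d$. For $m\ge0$ the coefficient of $z^m$ in $K_z(X)$ is
$X^m\frac{1-X}{1+X}$. So the difference is generated by $\LL(X^m(1-X)^2)$, and the
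first claim follows from \eqref{EqMaster}.

In the same way $\sum_{j>m}(j-m)M_d(j,n)$ is generated by
\begin{align*}
\LL\left(\frac{X^{m+1}}{1-X^2}\right)=\sum_{l=0}^\infty\LL\left(x^{d(m+1+2l)}\right).
\end{align*}
By \eqref{EqMaster}, $\LL(x^s)$ counts the overpartitions with $\ph\ge s$. Hence
these sums do not increase with $d$. Every convex function of $j$ is an affine
function plus a nonnegative combination of the functions $\max(\pm j-m,0)$ with
$m\ge0$. Since $M_d(-j,n)=M_d(j,n)$, the second claim follows.
\end{proof}

Next we keep track of the number $o(\pi)$ of overlined parts. Letting $a\to0$ in
the following theorem gives an $M_d$-rank of ordinary partitions.

\begin{theorem}
We have that
\begin{multline*}
\sum_\pi a^{o(\pi)}z^{r_d(\pi)}q^{|\pi|}\\
=\frac{\aqprod{-aq}{q}{\infty}}{\aqprod{q}{q}{\infty}}
\left(1+\sum_{n=1}^\infty
\frac{(1-z)(1-z^{-1})(1+q^n)\aqprod{-1/a}{q}{n}(-a)^nq^{n^2+dn}}
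{\aqprod{-aq}{q}{n}(1-zq^{dn})(1-z^{-1}q^{dn})}\right).
\end{multline*}
\end{theorem}
\begin{proof}
When $d=1$, Proposition \ref{PropStraightening} and \eqref{EqDurfee} show that the
left side is
\begin{align*}
\sum_{k=0}^\infty\frac{\aqprod{-1/a}{q}{k}a^kq^{\frac{k(k+1)}2}}{\aqprod{zq,z^{-1}q}{q}{k}}.
\end{align*}
The identity is then a limiting case of Watson's transformation
\cite[(III.18)]{GR}; compare \cite{Lovejoy1}. For general $d$, the right side is
$\LL_a(K_z(x^d))$ by \eqref{EqKz}, where
\begin{align*}
\LL_a(K)=\frac{\aqprod{-aq}{q}{\infty}}{\aqprod{q}{q}{\infty}}
\left(K(0)+\sum_{n=1}^\infty\frac{(1+q^n)\aqprod{-1/a}{q}{n}(-a)^nq^{n^2}}{\aqprod{-aq}{q}{n}}
\left(K(0)-K(q^n)\right)\right).
\end{align*}
The bijection of Proposition \ref{PropChains} preserves $o(\pi)=|I|$. So the two
proofs in Section 4 apply with $\LL_a$ in place of $\LL$.
\end{proof}

Finally, the $d$th residual crank of overpartitions has the generating function
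\begin{align*}
\sum_{n=0}^\infty\sum_{m\in\Z}\overline C_d(m,n)z^mq^n
=\PP(q)\frac{\aqprod{q^d}{q^d}{\infty}^2}{\aqprod{zq^d,z^{-1}q^d}{q^d}{\infty}}.
\end{align*}
We let $D_d(n)=\frac12\sum_mm^2\left(\overline C_d(m,n)-M_d(m,n)\right)$.
Bringmann, Lovejoy, and Osburn \cite{BLO} showed that $D_1$ and $D_2$ are smallest
parts functions, and Al-Saedi, Morrill, and Swisher \cite[Section 4]{AMS} asked
for a similar relation for every $d$. The direct analogue fails, because neither
$D_d$ nor $-D_d$ is a counting function.

\begin{theorem}
Suppose $d\ge3$. Then $D_d(d)=1$, and $D_d(n)<0$ for infinitely many $n$.
\end{theorem}
\begin{proof}
Differentiating twice at $z=1$ gives
\begin{align*}
\sum_{n=0}^\infty D_d(n)q^n=\PP(q)\left(\sum_{n=1}^\infty\frac{q^{dn}}{(1-q^{dn})^2}
-2\sum_{n=1}^\infty\frac{(-1)^{n-1}q^{n^2+dn}}{(1-q^{dn})^2}\right),
\end{align*}
and this series begins with $q^d$. We let $q=e^{-t}$. By the transformation law of
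the Eisenstein series $E_2$, the first sum is
$\frac{\pi^2}{6d^2t^2}-\frac1{2dt}+O(1)$. Since $e^{-u}(1-e^{-u})^{-2}-u^{-2}$ is
bounded for $u>0$, twice the second sum is
\begin{align*}
\frac2{d^2t^2}\sum_{n=1}^\infty\frac{(-1)^{n-1}e^{-tn^2}}{n^2}+O(t^{-\frac12})
=\frac{\pi^2}{6d^2t^2}-\frac1{d^2t}+o(t^{-1}).
\end{align*}
Here we used that $\sum_{n\ge1}(-1)^{n-1}e^{-tn^2}\to\frac12$, which follows from
\eqref{EqPAtOne}. Thus
\begin{align*}
\sum_{n=0}^\infty D_d(n)e^{-tn}\sim\frac{2-d}{2d^2t}\,\PP(e^{-t}).
\end{align*}
The right side tends to $-\infty$, so infinitely many coefficients are negative.
\end{proof}

\end{document}
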